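# A short proof of the propagator formula for two symmetric point interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovařík and Sacchetti expressed the propagator of $-\partial_x^2+\alpha(\delta_{-a}+\delta_a)$ as a uniformly convergent series of parabolic cylinder functions. From it they deduced a dispersive estimate and local well-posedness of the nonlinear Schrödinger equation. We prove the formula, its uniform convergence and the dispersive estimate together, from one reflection identity and one elementary bound. The proof includes the excluded case $a\alpha=-1$ and gives a truncation error $O(N^{-1/2})$, uniformly in space and time. We also prove their nonlinear theorem directly, without dispersive estimates.

## 1. Introduction

### Statements

Fix $a>0$ and $\alpha\in\mathbb R$. Let $H$ be the self-adjoint operator in $L^2(\mathbb R)$ with quadratic form

$$Q[u]=\|u'\|_2^2+\alpha\big(|u(-a)|^2+|u(a)|^2\big),\qquad u\in H^1(\mathbb R),$$

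and let $P_c$ be the projection onto its absolutely continuous subspace. Complex powers are principal, and inner products are linear in the second variable. Constants $C$ depend only on $a$ and $\alpha$. Put

$$\sigma=\operatorname{sign}\alpha,\qquad G_\tau(s)=(4\pi\tau)^{-1/2}e^{-s^2/4\tau}.$$

Following [KS], for $t>0$ and $n=0,\frac12,1,\dots$ let

$$z_n=z_n(x,y)=4an+|x+a|+|y+a|,\qquad a_n=\frac{z_n-\alpha t}{4\sqrt t},\qquad b_n=\frac{z_n+\alpha t}{4\sqrt t}.$$

With $D$ the parabolic cylinder function, define

$$r_n(t;x,y)=\sqrt{\frac\pi2}\,|\alpha|^{2n+1}\Big(\frac{it}2\Big)^n e^{iz_n^2/4t}\,e^{(ia_n-b_n)^2}D_{-2n-1}\big(-2i\sigma(a_n+ib_n)\big),\tag{1}$$

$$p_m(t;x,y)=(-1)^m\,r_{m/2}\big(t;x,(-1)^my\big).$$

**Theorem 1.** *For every $\alpha\in\mathbb R$ and $t>0$, the operator $e^{-itH}P_c$ has the integral kernel*

$$U(t;x,y)=G_{it}(x-y)-\frac1{2\pi}\sum_{m=0}^\infty\big[p_m(t;x,y)+p_m(t;-x,-y)\big].\tag{2}$$

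*For $N\ge1$, keeping only the terms $m<N$ gives an error at most $CN^{-1/2}$, for all $t>0$ and $x,y\in\mathbb R$. Moreover $|U(t;x,y)|\le Ct^{-1/2}$, and hence*

$$\|e^{-itH}P_cu\|_\infty\le Ct^{-1/2}\|u\|_1.\tag{3}$$

This contains Theorem 3.1 and Corollary 3.5 of [KS], which assume $a\alpha\ne-1$. In [KS], formula (1) is printed with an additional prefactor $\operatorname{sign}\alpha$. That factor is a misprint: Section 3 shows that the formula is false with it when $\alpha<0$.

The remaining main result of [KS] concerns

$$i\partial_t\psi=H\psi+\nu|\psi|^{2\mu}\psi.\tag{4}$$

A *solution* on an interval $I$ is a function in $C(I;H^1)\cap C^1(I;H^{-1})$ that satisfies the equation in $H^{-1}$.

**Theorem 2.** *Let $\alpha,\nu\in\mathbb R$, $\mu>0$ and $\psi_0\in H^1(\mathbb R)$. For some $T>0$, equation (4) has a unique solution on $[0,T)$ with $\psi(0)=\psi_0$. Every solution conserves $\|\psi\|_2$ and*

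$$\mathcal E[\psi]=Q[\psi]+\frac{\nu}{\mu+1}\|\psi\|_{2\mu+2}^{2\mu+2}.$$

*If $\nu\ge0$, any $T\le\infty$ is allowed, and uniqueness also holds among solutions on $(0,T)$ that tend to $\psi_0$ as distributions when $t\downarrow0$.*

This contains Theorem 3.7 of [KS], which is local in time and assumes $\nu>0$ and $a\alpha\neq-1$.

### Previous work

For one point interaction, the continuous part of the propagator is a superposition of free propagators; see Gaveau and Schulman [GaS], Holmer, Marzuola and Zworski [HMZ], and Datchev and Holmer [DH]. For two interactions, the only proof of (2) that I know is the original one [KS]. Angulo Pava and Ferreira [AF] quote the integral form of the kernel from [KS] and keep the restriction $a\alpha\ne-1$.

Dispersion is known in greater generality.

- Duchêne, Marzuola and Weinstein [DMW] proved wave operator bounds for finitely many point interactions.
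- Banica and Ignat [BI] proved (3) for finitely many interactions under a non-resonance condition.
- Duboscq, Durand-Simonnet and Le Coz [DDL] treat short-range arrays. After a translation and scaling, their theorem covers (3) even for $a\alpha=-1$. They use a limiting absorption principle, Jost solutions, Wiener's lemma and a Born series.

Well-posedness in the energy space without Strichartz estimates is known for related problems on graphs [ACFN, CFN].

### What is new

The main contribution is the proof of Theorem 1. Like [KS], it starts from the resolvent and expands in reflections. It then removes each of the technical parts of that proof.

| Task | In [KS] | Here |
|---|---|---|
| Uniform convergence | Interchange of sum and integral, then estimates of individual terms | The remainder is the original amplitude times an explicit $N$th power |
| Evaluation of the terms | Contour deformation, two signs of $\alpha$, residues, Hermite polynomials and connection formulas | One gamma integral for both signs |
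| Dispersive bound | Separate small-time and large-time arguments, with further contours and spatial cases | One Cauchy–Schwarz inequality for all $t,x,y$ |
| Passage to real time | Asymptotics of oscillatory tails | Dominated convergence |

The only estimate specific to $H$ is the lemma in Step 2 below. To my knowledge, the validity of (2) at $a\alpha=-1$ and the uniform error bound are new. The proof also closes a gap, because the termwise estimate used in [KS] to prove uniform convergence fails for $-1<a\alpha<0$ (Section 3).

Bounding a propagator by the $L^1$ norm of the Fourier transform of its amplitude is an established idea [GoS, EKMT]. Step 4 extends the one-interaction superposition formula to repeated reflections. Theorem 2 is included so that all three main results of [KS] are covered, and I claim no new method for it. Its proof combines truncation, Kato's idea of iterating in a weaker norm [K], and Ozawa's idea of deriving conservation laws without regularization [O].

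### Tools

Theorem 1 uses basic Fourier analysis, the spectral theorem, and three classical facts.

* **Stone's formula** [RS, Vol. I]. Suppose the limits $R_\pm(\lambda)=\lim_{\varepsilon\downarrow0}\langle f,(H-\lambda\mp i\varepsilon)^{-1}g\rangle$ exist locally uniformly on an open interval. Then the spectral measure of the pair $f,g$ has density $(R_+-R_-)/2\pi i$ there.
* **Weyl's theorem** [RS, Vol. IV]. Self-adjoint operators whose resolvents differ by a compact operator have the same essential spectrum.
* **The integral representation of $D$** [GR, 3.462.1]. For $\operatorname{Re}\tau>0$, $\gamma\in\mathbb C$ and $m=0,1,\dots$,

$$\frac1{m!}\int_0^\infty s^me^{-\gamma s-s^2/4\tau}\,ds=(2\tau)^{(m+1)/2}e^{w^2/4}D_{-m-1}(w),\qquad w=\gamma\sqrt{2\tau}.\tag{5}$$

No result of [KS], or of the other papers above, is used.

## 2. Proof of Theorem 1

If $\alpha=0$, all $p_m$ vanish and the statement is the formula for the free propagator. Assume $\alpha\neq0$ and put

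$$\rho(k)=\frac1{1-2ik/\alpha},\qquad\text{so that}\qquad|\rho(k)|=(1+4k^2/\alpha^2)^{-1/2}\quad(k\in\mathbb R).$$

### Step 1. The resolvent

Let $\operatorname{Im}k>0$, $k^2\notin\mathbb R$ and $u=(H-k^2)^{-1}g$. By the definition of $Q$,

$$-u''-k^2u=g-\alpha u(-a)\delta_{-a}-\alpha u(a)\delta_a.$$

Convolving with the free Green function $\frac i{2k}e^{ik|x|}$ gives

$$-2ik\,u(x)=\int e^{ik|x-y|}g(y)\,dy-v(x)^{T}c,\qquad v(x)=\begin{pmatrix}e^{ik|x+a|}\\e^{ik|x-a|}\end{pmatrix},\quad c=\alpha\begin{pmatrix}u(-a)\\u(a)\end{pmatrix}.$$

Setting $x=-a$ and $x=a$, we get $Mc=\int v(y)g(y)\,dy$, where

$$M=(1-2ik/\alpha)I+e^{2ika}J,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The matrix $M$ has eigenvectors $(1,\pm1)^T$ and eigenvalues

$$d_\pm(k)=1-2ik/\alpha\pm e^{2ika}.$$

Wherever $d_+d_-\neq0$, the resolvent therefore has the kernel

$$\frac i{2k}\Big(e^{ik|x-y|}-B(k;x,y)\Big),\qquad B(k;x,y)=v(x)^TM^{-1}v(y).\tag{6}$$

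For real $k\ne0$ we have

$$|d_\pm(k)|\ge|\rho(k)|^{-1}-1>0,\tag{7}$$

so (6) extends continuously to $k\in\mathbb R\setminus\{0\}$.

### Step 2. The estimate

**Lemma.** *For all $x,y\in\mathbb R$ there is a function $h_{x,y}$ with $\|h_{x,y}\|_1\le C$ such that, for real $k\ne0$,*

$$B(k;x,y)=\int e^{iks}h_{x,y}(s)\,ds\qquad\text{and}\qquad|B(k;x,y)|\le C|\rho(k)|.\tag{8}$$

*Proof.* Write $|x\pm a|=\ell\pm\xi$ and $|y\pm a|=\ell'\pm\eta$. The triangle inequality gives $|\xi|,|\eta|\le a$. Expanding $v(x)$ and $v(y)$ in the eigenvectors of $M$, we find

$$B=e^{ik(\ell+\ell')}A,\qquad A=\frac{2\cos k\xi\,\cos k\eta}{d_+(k)}-\frac{2\sin k\xi\,\sin k\eta}{d_-(k)}.$$

We have $d_+(0)=2$ and $d_-''(0)=4a^2\ne0$. Together with (7), this shows that $1/d_+$ and $k^2/d_-$ are real analytic on $\mathbb R$. Since $(\sin k\xi)/k$ is smooth in $(k,\xi)$, the function $A$ is smooth in $(k,\xi,\eta)$, including at $k=0$.

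For $|\xi|,|\eta|\le a$, the two numerators and their $k$-derivatives are uniformly bounded, and so are $d_\pm'$. Using (7) for large $|k|$ and compactness for bounded $k$, we obtain

$$|A|+|\partial_kA|\le C|\rho(k)|.$$

This proves the bound on $B$. It also shows that $A$ is bounded in $H^1(\mathbb R_k)$. By Plancherel and Cauchy–Schwarz, $A=\int e^{iks}h(s)\,ds$ with

$$\|h\|_1\le\sqrt\pi\,\big\|(1+s^2)^{1/2}h\big\|_2=2^{-1/2}\|A\|_{H^1}\le C.$$

Take $h_{x,y}(s)=h(s-\ell-\ell')$. ∎

### Step 3. The kernel and the dispersive bound

For $f,g\in C_c^\infty(\mathbb R)$ set

$$\varphi(k)=\iint\overline{f(x)}\,\big(e^{ik|x-y|}-B(k;x,y)\big)\,g(y)\,dx\,dy.$$

By (6), the limits in Stone's formula exist locally uniformly on $(0,\infty)$ and equal $R_\pm(k^2)=\pm\frac i{2k}\varphi(\pm k)$ for $k>0$. In the variable $k=\sqrt\lambda$, the spectral measure on $(0,\infty)$ is thus

$$\frac1{2\pi}\big(\varphi(k)+\varphi(-k)\big)\,dk.$$

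In particular it is absolutely continuous. Also, (6) is a rank-two perturbation of the free resolvent, so the spectrum in $(-\infty,0]$ is countable by Weyl's theorem. Hence $P_c=\mathbf 1_{(0,\infty)}(H)$.

Let $\operatorname{Re}\tau>0$, and recall that $\frac1{2\pi}\int e^{-\tau k^2+iks}\,dk=G_\tau(s)$. By (8) and Fubini's theorem, $e^{-\tau H}P_c$ has the kernel

$$K_\tau(x,y)=G_\tau(x-y)-\frac1{2\pi}\int e^{-\tau k^2}B(k;x,y)\,dk=G_\tau(x-y)-\int G_\tau(s)\,h_{x,y}(s)\,ds.\tag{9}$$

On the set $\{\operatorname{Re}\tau\ge0,\ \tau\ne0\}$ we have $|G_\tau(s)|\le(4\pi|\tau|)^{-1/2}$. The last expression in (9) is therefore defined and continuous in $\tau$ on this whole set, and

$$|K_\tau(x,y)|\le C|\tau|^{-1/2}.$$

As $\tau\to it$, the operator $e^{-\tau H}P_c$ tends strongly to $e^{-itH}P_c$. Dominated convergence in $\iint\bar fK_\tau g$ shows that $U(t;x,y):=K_{it}(x,y)$ is the kernel of $e^{-itH}P_c$. This proves the bound on $U$, and (3) follows by density.

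### Step 4. The terms of the series

Put $\beta=|\alpha|/2$. Then $\rho=\beta/(\beta-i\sigma k)$, so for either sign of $\alpha$ the gamma integral gives

$$\rho(k)^{m+1}=\frac{\beta^{m+1}}{m!}\int_0^\infty s^me^{-\beta s}e^{i\sigma ks}\,ds.$$

For $\operatorname{Re}\tau>0$ and $z\in\mathbb R$, Fubini's theorem and (5), with $\gamma=\beta+\sigma z/2\tau$, yield

$$\begin{aligned}
I_m(\tau,z)&:=\int e^{-\tau k^2+ikz}\rho(k)^{m+1}\,dk=\frac{2\pi\beta^{m+1}}{m!}\int_0^\infty s^me^{-\beta s}G_\tau(z+\sigma s)\,ds\\
&=\sqrt{\frac\pi2}\,|\alpha|^{m+1}\Big(\frac\tau2\Big)^{m/2}e^{-z^2/4\tau}e^{w^2/4}D_{-m-1}(w),\qquad w=\sigma\,\frac{z+\alpha\tau}{\sqrt{2\tau}}.
\end{aligned}\tag{10}$$

The last expression is continuous at $\tau=it$. At that point, for $n=m/2$ and $z=z_n$,

$$w=\sigma\,\frac{(1-i)z_n+(1+i)\alpha t}{2\sqrt t}=-2i\sigma(a_n+ib_n),\qquad \frac{w^2}4=(ia_n-b_n)^2.$$

Comparing with (1), we get

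$$\lim_{\tau\to it}I_m\big(\tau,z_{m/2}(x,y)\big)=r_{m/2}(t;x,y).\tag{11}$$

### Step 5. The series and its remainder

Let $k\neq0$ be real. The definition of $M$ gives $M^{-1}=\rho I-\rho e^{2ika}M^{-1}J$. Since $Jv(y)=v(-y)$, we obtain the reflection identity

$$B(k;x,y)=\rho\,\big(e^{ikz_0(x,y)}+e^{ikz_0(-x,-y)}\big)-\rho e^{2ika}B(k;x,-y).$$

Apply it $N$ times. With $y_m=(-1)^my$ and $z_{m/2}=z_0+2am$, the result is

$$B(k;x,y)=\sum_{m<N}(-1)^m\rho^{m+1}\big(e^{ikz_{m/2}(x,y_m)}+e^{ikz_{m/2}(-x,-y_m)}\big)+(-\rho e^{2ika})^NB(k;x,y_N).$$

Insert this finite sum in the $k$-integral in (9). For $N\ge1$, the bound (8) and Bernoulli's inequality show that the last term contributes at most

$$C\int|\rho|^{N+1}\,dk\le C\int\frac{dk}{1+2(N+1)k^2/\alpha^2}=\frac{C\pi|\alpha|}{\sqrt{2(N+1)}}.$$

This bound does not depend on $\tau$, $x$ or $y$. Letting $\tau\to it$ and applying (11) to the other terms gives

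$$\Big|U(t;x,y)-G_{it}(x-y)+\frac1{2\pi}\sum_{m<N}\big[p_m(t;x,y)+p_m(t;-x,-y)\big]\Big|\le\frac C{\sqrt N}.$$

Theorem 1 is proved. ∎

## 3. Two remarks on the statement

Neither remark is needed for the proofs.

**The sign in (1).** Let $\alpha<0$. An extra factor $\operatorname{sign}\alpha$ in (1) reverses the sign of the series in (2). If that formula held as well as (2), the series would vanish almost everywhere. Then $e^{-itH}P_c$ would be the free unitary propagator, forcing $P_c=I$. But $H$ has negative spectrum, because

$$Q[e^{-\varepsilon|x|}]=\varepsilon+2\alpha e^{-2\varepsilon a}<0$$

for small $\varepsilon>0$. So the factor must be removed. For integer $n$, the computation in [KS, Lemma 4.2] itself gives $\operatorname{sign}(\alpha)\alpha^{2n+1}=|\alpha|^{2n+1}$, in agreement with (1).

**The rate $N^{-1/2}$ is optimal for $-1\le a\alpha<0$.** Fix $t>0$ and put

$$x_m=a+2(m+1)\big(|\alpha|^{-1}-a\big)\ge a.$$

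Then $z_{m/2}(\pm x_m,0)=-2(m+1)/\alpha\pm a$. For $m\ge1$ the $k$-integral in (10) converges absolutely up to $\tau=it$, so

$$(-1)^mp_m(t;\pm x_m,0)=\int e^{-itk^2\pm ika}\big(\rho(k)e^{-2ik/\alpha}\big)^{m+1}\,dk.$$

Substitute $k=\kappa/\sqrt{m+1}$ and use $\rho(k)e^{-2ik/\alpha}=1-2k^2/\alpha^2+O(k^3)$. Dominated convergence, with majorant $(1+2\kappa^2/\alpha^2)^{-1}$, gives

$$(-1)^m\sqrt{m+1}\;p_m(t;\pm x_m,0)\longrightarrow\int e^{-2\kappa^2/\alpha^2}\,d\kappa=|\alpha|\sqrt{\pi/2}.$$

For large $m$, the $m$th term of (2) therefore has supremum norm at least a positive multiple of $m^{-1/2}$. So the uniform error cannot be $o(N^{-1/2})$.

In particular, these supremum norms are not summable. The bound $|r_n|\le C^nt^{2n+1/2}n^{-2n}$ implied by [KS, Lemma 4.3] thus fails for $-1<a\alpha<0$, and the Weierstrass test cannot prove uniform convergence in this range. Step 5 avoids the problem by estimating the remainder as a whole.

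## 4. Proof of Theorem 2

Since $\|u\|_\infty^2\le\|u\|_2\|u'\|_2$, we can fix $\Lambda$ so large that

$$\|u\|_X^2=Q[u]+\Lambda\|u\|_2^2$$

defines an equivalent norm on $X=H^1(\mathbb R)\subset L^\infty$. The operator $H$ extends to a bounded map $X\to X^*=H^{-1}$, with $\langle u,Hw\rangle=Q(u,w)$. By the spectral theorem, $e^{-itH}$ is a strongly continuous group of isometries on each of $X$, $L^2$ and $X^*$. For $u\in X$, its orbit is $C^1$ in $X^*$.

We will repeatedly use the following consequence of weak compactness:

> **(W)** A sequence that is bounded in $X$ and converges in $L^2$ converges weakly in $X$ to the same limit.

For $0<R<\infty$ and $z\in\mathbb C$, define

$$F_R(z)=\nu\min(|z|,R)^{2\mu}z,\qquad V_R(z)=2\nu\int_0^{|z|}\min(s,R)^{2\mu}s\,ds.$$

The real differential of $V_R$ at $z$ is $\zeta\mapsto2\operatorname{Re}\big(\overline{F_R(z)}\zeta\big)$. The map $F_R$ is Lipschitz on $\mathbb C$ and vanishes at $0$. Hence, for some constant $L$,

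$$\|F_R(u)-F_R(w)\|_2\le L\|u-w\|_2,\qquad\|F_R(u)\|_X\le L\|u\|_X.\tag{12}$$

### Step 1. The truncated equation

Differentiating $e^{itH}\psi(t)$ in $X^*$ shows that a solution of $i\partial_t\psi=H\psi+F_R(\psi)$ with initial value $\psi_0$ satisfies

$$e^{itH}\psi(t)=\psi_0-i\int_0^te^{isH}F_R(\psi(s))\,ds.\tag{13}$$

By (12) and Gronwall's inequality in $L^2$, there is at most one such solution.

For existence, form the Picard iterates $u_j$ of (13), starting from $u_0=0$. Induction and (12) give

$$\|u_{j+1}(t)-u_j(t)\|_2\le\frac{(Lt)^j}{j!}\|\psi_0\|_2,\qquad\|u_j(t)\|_X\le e^{Lt}\|\psi_0\|_X.$$

The iterates therefore converge to some $\psi\in C([0,\infty);L^2)$ satisfying (13), and $\psi$ is locally bounded in $X$ by (W). By (12) and (W), the integrand in (13) is locally bounded and weakly continuous in $X$, hence locally Bochner integrable in $X$. Thus $\psi\in C([0,\infty);X)$. Differentiating (13) shows that $\psi$ is $C^1$ in $X^*$ and solves the truncated equation.

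### Step 2. Conservation laws

Let $\psi$ solve the truncated equation on any interval, and write $F=F_R(\psi(t))$. First,

$$\frac d{dt}\|\psi\|_2^2=2\operatorname{Im}\big(Q[\psi]+\langle\psi,F\rangle\big)=0.$$

Next put $\chi(t)=e^{itH}\psi(t)$, so that $Q[\chi]=Q[\psi]$ and

$$\chi(t)-\chi(t_0)=-i\int_{t_0}^te^{isH}F_R(\psi(s))\,ds.\tag{14}$$

By (W), the difference quotients of $\chi$ converge weakly in $X$ to $-ie^{itH}F$. Since $\chi$ is strongly continuous in $X$ and $Q[u]-Q[w]=\operatorname{Re}Q(u+w,u-w)$, it follows that

$$\frac d{dt}Q[\psi]=2\operatorname{Im}Q(\psi,F).\tag{15}$$

Finally, with $\Delta_\varepsilon=\psi(t+\varepsilon)-\psi(t)$,

$$\int\big[V_R(\psi(t+\varepsilon))-V_R(\psi(t))\big]\,dx=2\operatorname{Re}\Big\langle\int_0^1F_R(\psi(t)+\theta\Delta_\varepsilon)\,d\theta,\ \Delta_\varepsilon\Big\rangle.$$

As $\varepsilon\to0$, the first entry tends weakly to $F$ in $X$, by (12) and (W). Also $\Delta_\varepsilon/\varepsilon\to-i(H\psi+F)$ strongly in $X^*$. Therefore

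$$\frac d{dt}\int V_R(\psi)\,dx=2\operatorname{Im}Q(F,\psi).\tag{16}$$

The form $Q$ is Hermitian, so the right sides of (15) and (16) cancel. Thus $Q[\psi]+\int V_R(\psi)\,dx$ is constant.

### Step 3. Removing the truncation

On a compact time interval, any solution of (4) is bounded in $L^\infty$, so it solves the truncated equation for all large $R$. Steps 1 and 2 then give uniqueness and both conservation laws.

Conversely, let $\psi_R$ be the solution from Step 1, with $R>\|\psi_0\|_\infty$. By continuity, $\|\psi_R(t)\|_\infty<R$ on some interval $[0,T)$. There $\psi_R$ solves (4).

Now let $\nu\ge0$. Then $0\le V_R(z)\le\frac\nu{\mu+1}|z|^{2\mu+2}$, and Step 2 gives

$$\|\psi_R(t)\|_X^2\le\mathcal E[\psi_0]+\Lambda\|\psi_0\|_2^2\qquad(t\ge0).$$

The right side does not depend on $R$. For large $R$ the truncation is therefore never active, and $\psi_R$ solves (4) for all $t\ge0$.

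Lastly, when $\nu\ge0$, a solution on $(0,T)$ is bounded in $X$ by the conservation laws. It therefore solves one truncated equation on all of $(0,T)$. If it tends to $\psi_0$ as a distribution, it does so weakly in $X$. Letting $t_0\downarrow0$ in (14) gives (13), and Gronwall's inequality identifies it with the solution already constructed. ∎
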